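# Harmonic damped oscillators with feedback. The coldest protocol at bounded gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermal oscillator can be cooled by returning to it a delayed or filtered copy of its own signal. We ask which causal linear filter of given peak gain cools best. For the RLC circuit that models the AURIGA detector, the unique answer at every quality factor is a first-order all-pass filter. We obtain its power spectrum, the minimum temperature, and an exact expression for the excess temperature of every other protocol. The low-pass protocol is shown to be unstable when its amplification exceeds one. For position feedback we also include an unavoidable latency. The optimum is then a delay followed by an all-pass filter, up to a critical latency at which it becomes a pure delay line.

## 1. Introduction

Feedback can reduce the fluctuations of a resonator far below the level set by its thermal bath. The normal modes of the gravitational wave detector AURIGA were cooled in this way [2, 3].

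De Gregorio, Rondoni, Bonaldi and Conti [1] modelled such a mode as an RLC circuit and derived its power spectrum for two protocols, a delay line ('digital') and a low-pass filter ('analog'). They found the two nearly equivalent at high quality factor $Q$ and different at low $Q$. Their comparison leaves open whether either protocol makes the best use of the available gain.

Later work falls into three groups.

- Particular filters have been analysed in detail. Rosinberg, Munakata and Tarjus obtained the temperatures and the thermodynamics of an oscillator under delayed position feedback [4, 5]. The parameters of derivative filters have been optimized in [6, 7].
- Linear quadratic control gives globally optimal filters, also with a delay [8–10], but it penalizes the mean square force and does not bound the gain.
- A cooling limit for bounded controls was recently proved in [11]. There the controls are a time-dependent stiffness and damping, without memory.

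Here we optimize over all memory kernels, subject to a bound on the gain at every frequency. Some constraint is needed, since a noiseless feedback of unlimited gain cools without limit. The problem is related to mixed $H_2/H_\infty$ control, in which the bound is placed on a closed-loop response and the optimal filter is typically not rational [12, 13]. To our knowledge it has not been solved for a feedback-cooled oscillator.

Three known ideas enter the derivations. We complete a square with a frequency-dependent multiplier, as in robust control [14]. All-pass functions are the classical solutions of *linear* extremal problems for bounded analytic functions [15], although the temperature is not linear in the filter. Finally, we reduce a problem with delay to conditions at the zeros of a polynomial, as in [16].

The plan is to: i) define the admissible protocols; ii) find the coldest one for the circuit of [1], together with its spectrum (Results 1 and 2); iii) compare it with the digital and analog protocols; iv) solve the problem with latency for the oscillator of [4] (Result 3); v) evaluate the formulas for AURIGA.

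## 2. From equilibrium to bounded feedback

We set the natural frequency to one, so that $\gamma=1/Q>0$. The equilibrium mean square velocity, or current, is also set to one. Without feedback,
$$\ddot q+\gamma\dot q+q=\eta,\qquad \langle\eta(t)\eta(t')\rangle=2\gamma\,\delta(t-t'), \tag{1}$$
and we write $P(s)=s^2+\gamma s+1$. As in [1], the feedback adds no noise and does not alter $\eta$.

A *protocol* is a causal, linear, time-invariant filter with a real kernel. Its transfer function $K(s)$ is analytic and bounded for ${\rm Re}\,s>0$. Its *peak gain* is $\sup_\omega|K(i\omega)|$, which also bounds $|K|$ in the half-plane.

Let $F(s)$ be the closed-loop response of the measured coordinate to $\eta$. The protocol is *stable* if $F$ and $sF$ belong to the Hardy space $H^2$, that is, if they are Laplace transforms of square-integrable functions on $t\ge0$. This says that there is a causal stationary state in which coordinate and velocity have finite variances. In that state the coordinate has spectrum $2\gamma|F(i\omega)|^2$, and two signals with impulse responses $f_1,f_2$ have equal-time correlation
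$$2\gamma\int_0^\infty f_1(t)f_2(t)\,dt. \tag{2}$$

## 3. Concrete examples – types of filter

The circuit of [1] carries a current $I=\dot q$. The measured current is $I_s=I+I_d$, where the feedback current $I_d$ is the output of $K$ with input $I_s$. Let $q_s,q_d$ be the corresponding charges. Let $x=L_{in}/L\in(0,1)$ be the input inductance as a fraction of the total, and $y=1-x$. The circuit equation reads
$$\ddot q_s-y\ddot q_d+\gamma(\dot q_s-\dot q_d)+q_s-q_d=\eta, \tag{3}$$
so that
$$F=\frac{1}{P-K\,(ys^2+\gamma s+1)}.$$

There are two natural temperatures. In terms of the bath temperature $T$, the measured one is $T_s=T\langle I_s^2\rangle$. The one that governs the heat exchanged with the bath is $T_I=T\langle I^2\rangle$.

The digital protocol is $K=Ge^{-st_d}$, and the analog one is $K=A\Omega/(s+\Omega)$. Their peak gains are $G$ and $A$. We add the *all-pass* protocol
$$K_a(s)=G\,\frac{a-s}{a+s},\qquad a>0,\quad 0<G<1. \tag{4}$$
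It gives $F=(a+s)/(c_3s^3+c_2s^2+c_1s+c_0)$, with
$$c_3=1+Gy,\quad c_2=a(1-Gy)+\gamma(1+G),\quad c_1=1+G+a\gamma(1-G),\quad c_0=a(1-G).$$
These coefficients are positive, and
$$c_1c_2-c_0c_3=\gamma(1+G)^2+a\,[2Gx+\gamma^2(1-G^2)]+a^2\gamma(1-G)(1-Gy)>0.$$
By the Routh–Hurwitz criterion, $K_a$ is always stable. The measured current has spectrum
$$S_{I_s}(\omega)=\frac{2\gamma\,\omega^2(\omega^2+a^2)}{(c_0-c_2\omega^2)^2+\omega^2(c_1-c_3\omega^2)^2}. \tag{5}$$

## 4. The all-pass protocol – $K=G\,(a-s)/(a+s)$

Fix $G\in(0,1)$ and let $K$ be any stable protocol with peak gain at most $G$. We first derive three relations between its second moments.

Let $\xi,\zeta$ be the impulse responses of $q_s,q_d$, with transforms $F,KF$. By stability they vanish at $t=0$ and are square-integrable together with their derivatives. Put $p=\dot\xi-y\dot\zeta$. Equation (3) gives
$$\dot p+\gamma(\dot\xi-\dot\zeta)+\xi-\zeta=0\quad(t>0),\qquad p(0^+)=1.$$
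Hence $\dot p$ is square-integrable too, and $\xi,\zeta,p$ vanish at infinity. Define
$$Y=\langle I_s^2\rangle,\quad U=\langle I_d^2\rangle,\quad X=\langle I_sI_d\rangle,\quad J=\langle q_sI_d\rangle=-\langle I_sq_d\rangle.$$
Multiply the equation for $p$ by $\xi$, $\zeta$ and $p$ in turn, integrate by parts, and use (2). This yields
$$\langle q_s^2\rangle-\langle q_sq_d\rangle=Y-yX+\gamma J,\qquad \langle q_sq_d\rangle-\langle q_d^2\rangle=X-yU+\gamma J, \tag{6}$$
$$Y-(1+y)X+yU+\frac{x}{\gamma}J=1. \tag{7}$$

The gain bound implies that
$$\sigma_0=G^2\langle q_s^2\rangle-\langle q_d^2\rangle\ge0,\qquad \sigma_1=G^2Y-U\ge0.$$
The distance between $K$ and the filter (4) is measured by
$$r_a=\big\langle(I_d+aq_d+GI_s-Gaq_s)^2\big\rangle=2\gamma\int(a^2+\omega^2)\,|K-K_a|^2|F|^2\,\frac{d\omega}{2\pi}.$$
This vanishes only for $K=K_a$, in which case $\sigma_0=\sigma_1=0$ as well.

Introduce
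$$\theta=\frac{1-G}{1+G},\qquad \rho=\frac{1+Gy}{1+G}.$$
Expanding the square gives
$$r_a=U+2GX+G^2Y-4aGJ+a^2\langle(q_d-Gq_s)^2\rangle,$$
where
$$\langle(q_d-Gq_s)^2\rangle=\frac{2G}{1+G}\Big[G\big(\langle q_s^2\rangle-\langle q_sq_d\rangle\big)-\big(\langle q_sq_d\rangle-\langle q_d^2\rangle\big)\Big]-\theta\sigma_0.$$
Inserting (6) and $U=G^2Y-\sigma_1$, we find
$$\frac{r_a}{2G}=G(1+\rho a^2)Y+(1-\rho a^2)X-a(2+\theta\gamma a)J-\Big(\frac1{2G}+\frac{ya^2}{1+G}\Big)\sigma_1-\frac{\theta a^2}{2G}\sigma_0. \tag{8}$$

To eliminate $J$, multiply (8) by
$$\lambda=\frac{x}{\gamma a(2+\theta\gamma a)}>0$$
and add it to (7). For every $a>0$ this gives
$$\big[1+G^2y+\lambda G(1+\rho a^2)\big]Y-\big[1+y-\lambda(1-\rho a^2)\big]X=1+\frac{\lambda r_a}{2G}+m_0\sigma_0+m_1\sigma_1, \tag{9}$$
with positive coefficients
$$m_0=\frac{\lambda\theta a^2}{2G},\qquad m_1=y+\frac{\lambda}{2G}+\frac{\lambda ya^2}{1+G}.$$

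The coefficient of $X$ in (9) vanishes when $(1+y)\gamma a(2+\theta\gamma a)=x(1-\rho a^2)$. This quadratic has one positive root,
$$a_s=\frac{x}{(1+y)\gamma+\sqrt{(1+y)^2\gamma^2+x(1+y)\theta\gamma^2+x^2\rho}}. \tag{10}$$
At this root $\lambda=(1+y)/(1-\rho a_s^2)$, and (9) proves the following.

**Result 1.** *Let $\gamma>0$, $0<x<1$ and $0<G<1$. Among all stable protocols with peak gain at most $G$, the temperature $T_s$ is minimized by the all-pass filter (4) with $a=a_s$, and by no other. Its spectrum is (5), and the minimum $T_s^*$ is given by*
$$\frac{T}{T_s^*}=(1-G)(1-Gy)+\frac{2G(1+y)}{1-\rho a_s^2}. \tag{11}$$
*Every such protocol obeys the sum rule*
$$\frac{T_s}{T_s^*}=1+2\gamma\int\Big[\frac{\lambda}{2G}(a_s^2+\omega^2)|K-K_{a_s}|^2+(m_0+m_1\omega^2)\big(G^2-|K|^2\big)\Big]|F|^2\frac{d\omega}{2\pi}, \tag{12}$$
*with $\lambda,m_0,m_1$ evaluated at $a_s$.*

The excess temperature thus has two non-negative parts. One is due to the departure from the optimal filter, and the other to unused gain.

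A second choice of $a$ controls $\langle I^2\rangle=(1+G^2)Y-2X-\sigma_1$. Suppose $\gamma<\sqrt\rho$, and put
$$a_I=\frac{1}{\theta(\sqrt\rho-\gamma)},\qquad h=\gamma(2\sqrt\rho-\gamma),\qquad \varepsilon=\frac{2Gx}{1-G^2},\qquad \mu=\rho\Big(1+\frac{\varepsilon}{h}\Big).$$
For $a=a_I$ we have $\lambda=x\theta(\rho-h)/h$ and $\lambda a^2=x/(\theta h)$. The two brackets in (9) become $\mu(1+G^2)$ and $2\mu$, so that
$$\mu\langle I^2\rangle=1+\frac{\lambda r_{a}}{2G}+m_0\sigma_0+(m_1-\mu)\sigma_1,\qquad m_1-\mu=\frac{x\,[(\sqrt\rho-\gamma)^2-\varepsilon]}{2Gh}.$$

**Result 2.** *If $\gamma\le\sqrt\rho-\sqrt\varepsilon$, then among the same protocols $T_I$ is uniquely minimized by the all-pass filter with $a=a_I$. The minimum is*
$$T_I^*=\frac{T}{\rho\,(1+\varepsilon/h)}. \tag{13}$$

For $x=10^{-2}$ and $G\le0.75$, the values considered in [1], the condition holds for all $Q\ge1.25$.

## 5. The digital and analog protocols revisited

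The digital protocol uses its full gain at every frequency, so the second term in (12) is absent. The first is strictly positive, since $e^{-st_d}$ never coincides with $(a_s-s)/(a_s+s)$. Hence no delay is optimal, at any $Q$.

At high $Q$ the loss is small. As $\gamma\to0$, equations (10) and (11) give
$$a_s\to\rho^{-1/2},\qquad \frac{T}{T_s^*}\sim\frac{Gx\sqrt\rho}{\gamma}. \tag{14}$$
To leading order in $x$, this is the cooling factor $Gx/\gamma$ that the Lorentzian approximation of [1] assigns to a delay of a quarter period.

For the analog protocol, $F=(s+\Omega)/b(s)$ with
$$b(s)=s^3+[\gamma+(1-Ay)\Omega]s^2+[1+(1-A)\gamma\Omega]s+(1-A)\Omega.$$
If $A>1$ then $b(0)<0$, so $F$ has a pole on the positive real axis. There is then no causal stationary state.

This affects six of the eight analog settings in figure 6 of [1], and both of those in its figure 7. It also affects the limit $\Omega\to0$ at fixed $A\Omega$, in which the two protocols were found to coincide. For these settings the formula of [1] is the squared modulus of a formal response, not the spectrum of a steady state.

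For $0<A<1$ the Routh–Hurwitz conditions hold. The standard integral of a rational spectrum with cubic denominator then gives
$$\frac{T}{T_s}=\frac{\gamma+\Omega\,[Ax+(1-A)\gamma^2]+(1-A)(1-Ay)\gamma\Omega^2}{\gamma\,[1+\Omega^2+(1-A)\gamma\Omega]}. \tag{15}$$
As $\gamma\to0$ this behaves as $Ax\Omega/[\gamma(1+\Omega^2)]\le Ax/(2\gamma)$. At equal peak gain and high $Q$, the low-pass filter is therefore hotter than the optimum by a factor of at least $2\sqrt\rho$, which is close to 2 for small $x$.

## 6. The delayed all-pass protocol – $K=g\,e^{-s\tau}(a-s)/(a+s)$

We now let the feedback act as a force. The output of $K$, with input $q$, is added to the right side of (1). Thus $F=1/(P-K)$, and the kinetic temperature is $T_{kin}=T\langle\dot q^2\rangle$. The model of [4, 5] is the case $K=ge^{-s\tau}$.

We say that a protocol has *latency* $\tau$ if $K=e^{-s\tau}K_0$ for some protocol $K_0$. We assume that the peak gain is at most $g$, with $0<g<1$, so that the feedback is weaker than the spring. Put
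$$\nu=\sqrt{1+g},\qquad \kappa=\gamma^2+2\gamma\nu+2g.$$
The solution is expressed through two elementary functions, defined by
$$\varphi''=(\gamma^2-1+g)\varphi+\gamma\psi,\qquad \psi''=-\nu^2(\gamma\varphi+\psi), \tag{16}$$
with $\varphi(0)=\psi'(0)=0$ and $\varphi'(0)=\psi(0)=1$. Let
$$u=\psi-\nu\varphi,\qquad w=\varphi'\psi-\varphi\psi'.$$

**Result 3.** *Let $\gamma>0$ and $0<g<1$. The function $u$ has a first positive zero $\tau_c/2$, and $\tau_c\le\pi/(2\nu)$. For $0\le\tau\le\tau_c$, among all stable protocols with latency $\tau$ and peak gain at most $g$, the unique minimizer of $T_{kin}$ and the minimum are*
$$K_*=g\,e^{-s\tau}\,\frac{a-s}{a+s},\quad a=-\frac{u'}{u},\qquad \frac{T^*_{kin}}{T}=\frac{\gamma\,(u'^2-uu'')}{\nu\kappa w}, \tag{17}$$
*with all functions evaluated at $\tau/2$. At $\tau=\tau_c$ one has $a=\infty$, and $K_*$ is the pure delay line. Moreover, $\tau_c$ is the coldest of all stable delays for a pure delay line of gain $g$.*

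Without latency, (17) reduces to
$$a=\sqrt{1+g},\qquad \frac{T}{T^*_{kin}}=1+\frac{2g}{\gamma\,(\gamma+2\sqrt{1+g})}. \tag{18}$$

The derivation has six steps. We write $\bar f(s)=f(-s)$, which for our real functions is the complex conjugate on the imaginary axis. We also set
$$\Theta=e^{-s\tau},\qquad N=s^2+\nu^2,\qquad M=s^2+1-g,$$
$$E=P\bar P-g^2=NM-\gamma^2s^2=N^2-(\gamma^2+2g)N+\gamma^2\nu^2.$$

*(a) Positivity at short times.* Write $f_1\succeq f_2$ if the inverse Laplace transform of $f_1-f_2$ is a non-negative measure on $[0,\pi/(2\nu)]$. Functions $\succeq0$ are closed under sums and products. Comparing sines and cosines shows that
$$1/M\succeq1/N\succeq0,\qquad s/M\succeq s/N\succeq0.$$
Consequently,
$$\Gamma=\frac{NM}{E}=\sum_{j\ge0}\Big(\gamma^2\,\frac sN\,\frac sM\Big)^j\succeq1.$$
This is the Neumann series of a Volterra kernel, so it converges on bounded time intervals.

By (16), the transforms of $\varphi$ and $-\psi'/\nu^2$ are
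$$\frac{N+\gamma s}{E}=\Gamma\Big(\frac1M+\frac{\gamma s}{NM}\Big),\qquad \frac{M+\gamma s}{E}=\Gamma\Big(\frac1N+\frac{\gamma s}{NM}\Big).$$
Both are $\succeq1/N$, and $s$ times the first is $\succeq s/N$. On $[0,\pi/(2\nu)]$ we therefore have
$$\nu\varphi\ge\sin\nu t,\quad \varphi'\ge\cos\nu t,\quad -\psi'\ge\nu\sin\nu t,\quad \psi\le\cos\nu t.$$
It follows that $u\le\cos\nu t-\sin\nu t$ and $-u'\ge\nu$. Hence $\tau_c$ exists and is at most $\pi/(2\nu)$. On $[0,\tau_c/2]$,
$$-u'\ge\nu u\ge0,\qquad -u'>0,\qquad \varphi\ge0,\qquad \psi>0,\qquad w>0. \tag{19}$$
In the same way, $P/E=\Gamma\,[1/N+(g+\gamma s)/(NM)]$ shows that
$$P/E\succeq0,\qquad sP/E\succeq0,\qquad NP/E\succeq0. \tag{20}$$

*(b) Reduction modulo $E$.* Write $f_1\equiv f_2$ if $(f_1-f_2)/E$ has no pole at the zeros of $E$ under consideration. Direct expansion gives
$$P(\bar P+g)\equiv g(P+g),\qquad (P+g)(\bar P+g)\equiv2gN,\qquad (N+\gamma\nu)^2\equiv\kappa N. \tag{21}$$
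None of $s$, $N$, $P$ and $P+g$ vanishes at a zero of $E$.

Consider $O(t,s)=(P+g)e^{st}-(\bar P+g)e^{-st}$. We claim that $O\equiv2s(\varphi N+\gamma\psi)$. The two sides, and their first $t$-derivatives, agree at $t=0$. The operator $\partial_t^2-s^2$ annihilates $O$, and by (16) it maps $\varphi N+\gamma\psi$ to $-\varphi E$. The difference of the two sides is therefore $E$ times an entire function of $s$.

For any $\ell(s)=\ell_0+\ell_1s$ with constant real coefficients, apply $\ell_0+\ell_1\partial_t$ to obtain
$$O_\ell=\ell(P+g)e^{st}-\bar\ell(\bar P+g)e^{-st}\equiv2s(\Phi N+\gamma\Psi), \tag{22}$$
where $\Phi=\ell_0\varphi+\ell_1\varphi'$ and $\Psi=\ell_0\psi+\ell_1\psi'$. Put $c=\ell P-g\Theta\bar\ell$. At $t=\tau/2$, the first relation in (21) gives
$$PO_\ell\equiv(P+g)e^{s\tau/2}c,\qquad P\,\partial_tO_\ell\equiv s(P+g)e^{s\tau/2}(\ell P+g\Theta\bar\ell). \tag{23}$$

Now choose
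$$(\ell_0,\ell_1)=\frac{(-u',\,u)}{w\sqrt{2g\kappa}}\bigg|_{t=\tau/2}. \tag{24}$$
Then $K_*=g\Theta\bar\ell/\ell$. By (19), $\ell_0>0$ and $\ell_0\ge\nu\ell_1\ge0$.

At $t=\tau/2$ this choice gives $\Phi=(2g\kappa)^{-1/2}$ and $\Psi=\nu\Phi$. Hence $O_\ell^2\equiv2s^2N/g$ by (21). Multiply the first relation in (23) by its reflection under $s\to-s$. Since $O_\ell$ is odd in $s$, we get $-g^2O_\ell^2\equiv2gNc\bar c$. Thus $c\bar c\equiv-s^2$, and
$$m(s)=\frac{c\bar c+s^2}{E} \tag{25}$$
is an entire function.

*(c) Stability of $K_*$.* Suppose that $P-K_*=c/\ell$ vanishes at $s=i\omega$. Then $|P|=g$, so $E=0$, and (25) forces $\omega=0$. This contradicts $P(0)=1>g$.

The zeros of $P-K_*$ in the right half-plane lie in the bounded set $|P|\le g$. Also, $K_*$ depends continuously on $\tau\in[0,\tau_c]$. By the argument principle, the number of these zeros is independent of $\tau$. At $\tau=0$, $c$ is proportional to
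$$s^3+(\nu+\gamma)s^2+\nu(\nu+\gamma)s+\nu(1-g),$$
which satisfies the Routh–Hurwitz conditions. Hence $K_*$ is stable throughout.

*(d) Positivity of $m$.* Expanding (25),
$$m=\ell\bar\ell+\frac{2g^2\ell\bar\ell+s^2}{E}-g\,\bar\Theta\,\frac{\ell^2P}{E}-g\,\Theta\,\frac{\bar\ell^2\bar P}{E}.$$
Write $\ell^2P/E=\ell_1^2+\int_0^\infty k(t)e^{-st}dt$ for large ${\rm Re}\,s$, where $k$ is an exponential polynomial. The part of this integral beyond $t=\tau$, multiplied by $\bar\Theta$, is a rational function that vanishes at infinity. We conclude that
$$m(s)=\ell\bar\ell-2g\ell_1^2\cosh s\tau-2g\int_0^\tau k(t)\cosh s(\tau-t)\,dt, \tag{26}$$
because the difference of the two sides is entire, rational and zero at infinity.

Since $\ell^2=\ell_1^2N+2\ell_0\ell_1s+(\ell_0^2-\nu^2\ell_1^2)$, relation (20) shows that $k\ge0$ on $[0,\tau]$. On the imaginary axis, each term of (26) is therefore smallest at $\omega=0$. Evaluating (25) there gives
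$$m(i\omega)\ge m(0)=\ell_0^2\,\frac{1-g}{1+g}>0. \tag{27}$$

*(e) The sum rule.* Let $K=\Theta K_0$ be any stable protocol with latency $\tau$, and put $z=K_0F$. Then
$$F=\frac{1+\Theta z}{P},\qquad \ell z-g\bar\ell F=\frac{cz-g\bar\ell}{P}.$$
On the imaginary axis consider
$$\mathcal L=\omega^2|F|^2-m\,(g^2|F|^2-|z|^2)-|\ell z-g\bar\ell F|^2.$$
Each term is integrable, because $m=O(1+\omega^2)$.

Regard $\mathcal L$ as a quadratic expression in $z$. The coefficient of $|z|^2$ is $(\omega^2+mE-|c|^2)/|P|^2$, which is zero by (25). Hence
$$\mathcal L=\mathcal L_0+2\,{\rm Re}(\Lambda z),$$
where $\mathcal L_0$ does not depend on $K$. Using (25) and $\bar c\,\Theta+g\ell=\bar\ell\bar P\Theta$, we find
$$\Lambda=\frac{(c\bar c-mP\bar P)\Theta+g\ell c}{P\bar P}=\Theta(\ell\bar\ell-m)-g\Theta^2\,\frac{\bar\ell^2}{P}.$$

By (26), $\Lambda$ is analytic and bounded in the right half-plane. Since $(1+s)z\in H^2$, the product $\Lambda z$ belongs to $H^1$. The integral of an $H^1$ function along the imaginary axis is zero [17]. Thus $\int\mathcal L\,d\omega$ is the same for all protocols.

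For $K=K_*$, only the first term of $\mathcal L$ survives. Therefore
$$\frac{T_{kin}-T^*_{kin}}{T}=2\gamma\int\Big[|\ell|^2|K-K_*|^2+m\,(g^2-|K|^2)\Big]|F|^2\,\frac{d\omega}{2\pi}. \tag{28}$$
Together with (27), this proves that $K_*$ is the unique minimizer.

*(f) The temperatures.* Let $K=g\Theta\bar\ell/\ell$ be stable, for any $\ell_0>0$ and $\ell_1\ge0$. Suppose that, at $t=\tau/2$,
$$D=\gamma\Psi^2+(\gamma^2+2g)\Phi\Psi+\gamma\nu^2\Phi^2\ne0.$$
If $N_1,N_2$ are the roots of $E$ as a polynomial in $N$, then $\gamma D=(\Phi N_1+\gamma\Psi)(\Phi N_2+\gamma\Psi)$.

The function $H=(P+K)/(P-K)$ is analytic for ${\rm Re}\,s\ge0$, and ${\rm Re}\,H=E|F|^2$ on the imaginary axis. By (22) and (23), in this half-plane
$$sH\equiv\frac{\Phi'N+\gamma\Psi'}{\Phi N+\gamma\Psi}\equiv f_0+f_1N,\qquad f_1=\frac{\Phi'\Psi-\Phi\Psi'}{D}.$$
Here $f_0+f_1N$ is the real linear interpolant at $N_1,N_2$, so $f_1$ is a divided difference.

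It follows that $\Xi=s(sH-f_0-f_1N)/E$ is analytic for ${\rm Re}\,s\ge0$. It equals $-f_1/s+O(s^{-2})$ at infinity, and its real part on the axis is $-\omega^2|F|^2$. Closing the contour gives $\int\omega^2|F|^2d\omega/2\pi=f_1/2$, that is,
$$T_{kin}/T=\gamma f_1. \tag{29}$$
For the choice (24) we have $D=\nu\kappa\Phi^2$ and $\Phi'\Psi-\Phi\Psi'=\Phi^2(u'^2-uu'')/w$. This proves (17).

It remains to compare pure delays. A delay longer than $\tau_c$ has latency $\tau_c$, so it is hotter than the delay $\tau_c$ by (28).

For a stable delay $\tau\le\tau_c$, take $\ell=1$ in (29). Then $T_{kin}/T=\gamma w/D$, with $D>0$ by (19). This case recovers, in another form, the temperature computed in [4]. From $(\partial_tO)^2-s^2O^2\equiv8gs^2N$ we obtain
$$\partial_t\Big(\frac{\partial_tO}{O}\Big)\equiv-\frac{2gN}{(\varphi N+\gamma\psi)^2}.$$
Taking divided differences in $N$ gives
$$\Big(\frac wD\Big)'=-\frac{2g\,(\psi^2-\nu^2\varphi^2)}{D^2},$$
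which is negative for $0\le t<\tau_c/2$. Every shorter stable delay is therefore hotter as well. This completes the derivation of Result 3.

## 7. A case study – the AURIGA detector

For the lowest mode of AURIGA, [1] reports $Q\simeq10^6$, $x\simeq10^{-2}$, $\Omega=0.23$ and $A\Omega\simeq1.7\times10^{-2}$. The peak gain is then $A\simeq0.074$, well inside the stable range. Equation (15) gives $T/T_s\simeq1.6\times10^2$.

At the same peak gain, (10) and (11) give $a_s\simeq1$ and $T/T_s^*\simeq7.4\times10^2$. In this noiseless single-mode model, replacing the low-pass filter by an all-pass filter lowers the temperature by a factor of about 4.5. No other causal linear filter of that gain does better.

The condition of Result 2 also holds. Equation (13) gives $T/T_I^*\simeq7.4\times10^2$, attained at $a_I\simeq1.16$.

## 8. Conclusions

The comparison between a delay line and a low-pass filter extends to all causal linear filters, with an exact answer. At fixed peak gain the coldest protocol uses the full gain at every frequency, and its phase is that of a first-order all-pass filter. The sum rules (12) and (28) give the cost of any other choice. For position feedback, the delay line becomes globally optimal when the unavoidable latency reaches the best pure delay $\tau_c$.

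The results concern one mode, a noiseless amplifier, linear time-invariant feedback, and gain below one. The minimum of $T_I$ has been found only in the range stated in Result 2. Latency has been treated only for position feedback and for $\tau\le\tau_c$. Longer latencies, latency in the circuit (3), and amplifier noise remain open.

## References

[1] De Gregorio P, Rondoni L, Bonaldi M and Conti L 2009 Harmonic damped oscillators with feedback. A Langevin study, arXiv:0907.4309

[2] Vinante A *et al* 2008 *Phys. Rev. Lett.* **101** 033601

[3] Bonaldi M *et al* 2009 *Phys. Rev. Lett.* **103** 010601

[4] Rosinberg M L, Munakata T and Tarjus G 2015 *Phys. Rev. E* **91** 042114 (arXiv:1412.5138)

[5] Rosinberg M L, Tarjus G and Munakata T 2017 *Phys. Rev. E* **95** 022123 (arXiv:1612.04945)

[6] Dechant A, Hüpfl J, Kobayashi S, Ito S and Rotter S 2025 Precision and cost of feedback cooling, arXiv:2508.12875

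[7] Vujnović V 2026 Noise-aware derivative feedback of a harmonic oscillator under quantum-limited position measurement, arXiv:2609.13988

[8] Kleinman D L 1969 *IEEE Trans. Autom. Control* **14** 524

[9] Horowitz J M and Sandberg H 2014 *New J. Phys.* **16** 125007

[10] Magrini L *et al* 2021 *Nature* **595** 373

[11] Odajima H, Honma R, Dechant A and Van Vu T 2026 Fundamental limit on cooling underdamped particles, arXiv:2612.38915

[12] Megretski A 1994 On the order of optimal controllers in the mixed $H_2/H_\infty$ control, *Proc. 33rd IEEE Conf. on Decision and Control*

[13] Malik V, Kargin T, Hajar J and Hassibi B 2024 Optimal infinite-horizon mixed $H_2/H_\infty$ control, arXiv:2409.20020

[14] Megretski A and Rantzer A 1997 *IEEE Trans. Autom. Control* **42** 819

[15] Macintyre A J and Rogosinski W W 1950 *Acta Math.* **82** 275

[16] Foias C, Tannenbaum A and Zames G 1986 *IEEE Trans. Autom. Control* **31** 763

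[17] Duren P L 1970 *Theory of $H^p$ Spaces* (New York: Academic) ch 11
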